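\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\p}{\partial}
\newcommand{\bt}{\mathbf t}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A converse to the matrix-resolvent method]
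{Affine Kac--Moody Algebras from the Hessian of a Tau-Function:
a Converse to the Matrix-Resolvent Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a power series $F$ in $n$ infinite families of variables, we consider the generating
series of its second derivatives multiplied by $(z-w)^2$. If this series has finite rank and
is non-degenerate, we construct from it a Lie algebra and a Lax representation. For a generic
series of finite rank, normalized in terms of a number $h$, we prove that the Lie algebra is
simple, that the rank is at least $n(h+1)$, and that in the case of equality $e^F$ is, up to
rescaling, a tau-function for the Drinfeld--Sokolov hierarchy of a simple Lie algebra with
Coxeter number $h$. These hierarchies are therefore generically equivalent to one uniform
system of second-order determinantal equations for $\log\tau$. For every affine Kac--Moody
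algebra and every vertex of its Dynkin diagram, we prove a converse to the two-point formula
of [\emph{SIGMA} \textbf{18} (2022), 077, arXiv:2110.06655].
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an affine Kac--Moody algebra $X_n^{(r)}$, with Chevalley generators $e_i,f_i$, Kac labels
$a_i$, $0\le i\le\ell$, and Coxeter number $h=\sum a_i$. Fix also a vertex $c_m$ of its Dynkin
diagram, and put $N=ra_m$. By \cite[Chapter~8]{Kac} (cf.~\cite[Section~2.1]{DVY}) there is a
simple Lie algebra $\g$ of rank $n$, with a gradation $\g=\bigoplus_{j\in\Z/N\Z}\g_j$, such
that the completed centerless form of $X_n^{(r)}$ is
\[
\tg=\Bigl\{\sum\nolimits_{j\ll\infty}X_j\lambda^j \Bigm| X_j\in\g_j\Bigr\}
\subset\g((\lambda^{-1})).
\]
Here $e_m$ has degree $1$ in $\lambda$, and the other $e_i$ have degree $0$. We set
$z=\lambda^N$, and write $X_+$ and $X_-$ for the parts of $X$ of non-negative and of negative
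degree in $\lambda$. In the \emph{principal gradation} every $e_i$ has degree $1$, and
multiplication by $z$ has degree $rh$. The subalgebra $\mf a=\g_0$ is semisimple. Its parts of
negative and of non-positive principal degree are denoted by $\mf n$ and $\mf b$.

The centralizer $\mc H$ of $\Lambda=\sum e_i$ is abelian, and
$\tg=\mc H\oplus\im\ad\Lambda$. Over $\C((z^{-1}))$ it has a basis
$\Lambda_{m_1}=\Lambda,\dots,\Lambda_{m_n}$, where $\Lambda_{m_a}$ has principal degree $m_a$
and
\begin{equation}\label{exponents}
1=m_1<m_2\le\dots\le m_{n-1}<m_n=rh-1,\qquad m_a+m_{n+1-a}=rh .
\end{equation}
We choose it so that $(\Lambda_{m_a}|\Lambda_{m_b})=\delta_{a+b,n+1}hz$ for the normalized
invariant form of $\g$.

Consider the Lax operator $\mc L=\p_x+\Lambda+q$, with $q$ taking values in $\mf b$. There is
$U$ of negative principal degree with $e^{\ad U}\mc L-\p_x\in\mc H$, and the series
$R_a=e^{-\ad U}\Lambda_{m_a}$ are called the \emph{basic resolvents}. For $I=(a,k)$,
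$1\le a\le n$, $k\ge0$, write $R_I=z^kR_a$ and $\p_I=\p/\p t_{a,k}$. The
\emph{Drinfeld--Sokolov (DS) hierarchy} \cite{DS} is the quotient of the flows
$\p_I\mc L=[(R_I)_+,\mc L]$ by gauge transformations with values in $\mf n$. One identifies
$x=-t_{1,0}$. The resolvents have degree at most $N$ in $\lambda$, and they satisfy
(see \cite[Sections~1 and~2.2]{DVY})
\begin{gather}
[R_a,R_b]=0,\qquad \p_IR_b=[(R_I)_+,R_b],\label{lax}\\
(R_a|R_b)=\delta_{a+b,n+1}\,hz,\qquad
(\lambda\p_\lambda R_a|R_b)=\delta_{a+b,n+1}\,\frac{Nm_a}{r}\,z.\label{gram}
\end{gather}
The \emph{tau-function} of a solution is defined, up to the exponential of an affine function
of the times, by
\begin{equation}\label{twopoint}
\p_I\p_J\log\tau=B(R_I,R_J),\qquad B(X,Y):=\sum_{j>0}j\,(X_j|Y_{-j}).
\end{equation}
This is \cite[Definition~1.3]{DVY} written coefficientwise. It extends the formulas of
\cite{BDY16,BDY21}. All our solutions are formal power series in $\bt=(t_{a,k})$. We denote
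the local ring $\C[[\bt]]$ by $\mc O$ and its field of fractions by $K$.

The matrix-resolvent method passes from a Lie algebra to the derivatives of $\log\tau$. We are
concerned with the inverse problem of deciding which series $F$ arise in this way. Note that
\eqref{twopoint} involves the bilinear form of $\g$, but not its bracket. We will show that
the bracket, the Jacobi identity and the Lax equations all follow from the fact that the
right-hand side of \eqref{twopoint} is a Hessian.

Put $\nabla_a(z)=\sum_{k\ge0}z^{-k-1}\p_{a,k}$ and $z_{ij}=z_i-z_j$. For $F\in\mc O$ let
\begin{align}
G_{ab}(z,w)&=\delta_{a+b,n+1}(m_az+m_bw)+(z-w)^2\,\nabla_a(z)\nabla_b(w)F,\label{defG}\\
C_{abc}(z_1,z_2,z_3)&=z_{12}z_{23}z_{31}\,\nabla_a(z_1)\nabla_b(z_2)\nabla_c(z_3)F.\label{defC}
\end{align}
Writing $\Omega_{I;J}=\p_I\p_JF$, with the convention that $\Omega_{a,k;b,l}=0$ if $k<0$ or
$l<0$, the coefficient of $z^{1-i}w^{1-j}$ in $G_{ab}$ is
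\begin{equation}\label{matrixG}
G_{a,i;b,j}=\Omega_{a,i;b,j-2}-2\Omega_{a,i-1;b,j-1}+\Omega_{a,i-2;b,j}
+\delta_{a+b,n+1}(m_a\delta_{i0}\delta_{j1}+m_b\delta_{i1}\delta_{j0}).
\end{equation}
If $r=1$, $m=0$ and $F=\log\tau$, then \eqref{twopoint} takes the form
$G_{ab}(z,w)=(R_a(z)|R_b(w))$ \cite{BDY21,DVY}. Hence the infinite symmetric matrix
\eqref{matrixG} has rank at most $\dim\g=n(h+1)$.

\begin{Definition}\label{def:generic}
Let $h,m_1,\dots,m_n$ be any real numbers satisfying \eqref{exponents} with $r=1$ (so $h=2$ if
$n=1$). They are not assumed to come from a Lie algebra. The \emph{rank} $\rk F$ of
$F\in\mc O$ is the rank of the matrix \eqref{matrixG} over $K$. A series of finite rank $d$ is
\emph{generic} if, at $\bt=0$,
\begin{enumerate}[(G1)]
\item the coefficients of $G_{ab}(z,w)$ with respect to $w$, regarded as vectors in
$\C((z^{-1}))^n$ with components indexed by $a$, span a space of dimension $d$ over $\C(z)$;
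\item the skew-symmetric matrix formed by the coefficients of $C_{1bc}(z,z_2,z_3)$ with
respect to $z_2,z_3$ has rank $d-n$ over $\C((z^{-1}))$.
\end{enumerate}
\end{Definition}

Both conditions ask that a rank be as large as possible; for (G2) see \eqref{threepoint}. We
say that $e^F$ is a tau-function \emph{up to rescaling} if $F(\bt)=c\log\tau(\bt')$, where
$c\ne0$, $t'_{a,k}=\sum_b\gamma_{ab}t_{b,k}$, and $(\gamma_{ab})$ is an invertible constant
matrix with $\gamma_{ab}=0$ for $m_a\ne m_b$. A set of tau-functions is \emph{dense} if any
finite number of Taylor coefficients of any $\log\tau$ can be matched by one of its elements.
Our main result reads as follows.

\begin{Theorem}\label{thm:main}
Let $F\in\mc O$ be generic of finite rank. Then $G_{ab}(z,w)=(R_a(z)|R_b(w))$, where the $R_a$
take values in a simple Lie algebra $\g$ of rank $n$ with an invariant form $(\cdot|\cdot)$,
and satisfy \eqref{lax}. Moreover,
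\[
\rk F=\dim\g\ge n(h+1).
\]
If $\rk F=n(h+1)$, then $h$ and $m_1,\dots,m_n$ are the Coxeter number and the exponents of
$\g$, and $e^F$ is, up to rescaling, a tau-function for the DS hierarchy of $(\g^{(1)},c_0)$.

Conversely, every tau-function for this hierarchy has $\rk\log\tau\le n(h+1)$, and those for
which $\log\tau$ is generic of rank $n(h+1)$ are dense.
\end{Theorem}

Thus the DS hierarchy of any simple Lie algebra is generically equivalent to the vanishing of
the minors of size $n(h+1)+1$ of the matrix \eqref{matrixG}. These equations contain only
second derivatives of $\log\tau$, and no structure constants. For $E_8$ they say that the rank
is at most $248$. Neither (G1) nor (G2) can be omitted; see Section~\ref{sec:examples}.

The Lie algebra exists under much weaker assumptions. Replace the first term of \eqref{defG}
by any symmetric kernel independent of $\bt$, and suppose that $G$ has finite rank. Taking a
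basis of the $K(z)$-span of the coefficients of $G$ with respect to $w$, we obtain a
\emph{presentation}
\begin{equation}\label{presentation}
G_{ab}(z,w)=R_a(z)^T\kappa(z,w)R_b(w),\qquad R_a\in K((z^{-1}))^d .
\end{equation}
By this we mean that $\kappa(z,w)=\kappa(w,z)^T$ is a matrix with entries in
$K(z)\otimes_KK(w)$, and that the vectors $R^i=(R^i_1,\dots,R^i_n)$, $1\le i\le d$, are
linearly independent over $K(z)$. We call the presentation \emph{non-degenerate} if the
symmetric form $\eta(z)=\kappa(z,z)$ is non-degenerate.

\begin{Theorem}\label{thm:lax}
Suppose that $G$ has a non-degenerate presentation. Then $\mf l=K(z)^d$ carries a unique
$K(z)$-bilinear Lie bracket, leaving $\eta$ invariant, with the following properties.
\begin{enumerate}[$(a)$]
\item We have $[R_a,R_b]=0$ and $\p_IR_b=M_IR_b$, with $M_I=\ad(R_I)_++\Theta_I$. Here
$(\cdot)_+$ is the polynomial part of the coordinates, and all the $\Theta_I$ lie in one
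finite-dimensional $K$-subspace of $\End\mf l$.
\item The operators $\p_I-M_I$ commute, and they preserve $\eta$ and the bracket.
\item There are a connection $\p_z+\Gamma$ on $\mf l$, preserving $\eta$ and the bracket, and
elements $\psi_I\in\mf l$, such that
\[
[\p_I-M_I,\p_z+\Gamma]=\ad\psi_I,\qquad
\p_I\p_JF=\Res_z\eta(\psi_I,R_J)+\mathrm{const},
\]
where $\Res_z$ is the coefficient of $z^{-1}$.
\end{enumerate}
\end{Theorem}

From it we deduce a converse to \eqref{twopoint} for all pairs $(X_n^{(r)},c_m)$. Let
$V=\bigoplus_{j\in\Z/N\Z}V_j$ be a finite-dimensional complex vector space, with a
non-degenerate symmetric form that pairs $V_j$ with $V_{-j}$. No bracket is given on $V$.
Consider series $R_a=\sum_{j\le N}R_{a,j}\lambda^j$, $1\le a\le n$, with
$R_{a,j}\in V_j\otimes\mc O$. We call them \emph{free} if no non-zero $\xi\in V[\lambda]$ is
orthogonal to all the $R_a|_{\bt=0}$.

\begin{Theorem}\label{thm:graded}
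Let $R_1,\dots,R_n$ be free, and let $(R_a|R_b)$ and $(\lambda\p_\lambda R_a|R_b)$ be
independent of $\bt$.
\begin{enumerate}[$(a)$]
\item The $B(R_I,R_J)$ are, up to additive constants, the second derivatives of a series
$F\in\mc O$ if and only if $V$ carries a graded Lie bracket, leaving the form invariant, for
which the series $\gamma^{-1}R_a$ satisfy \eqref{lax}. Here $\gamma(\bt)$ is some graded
orthogonal transformation of $V\otimes\mc O$ with $\gamma(0)=1$. The bracket is unique.
\item Suppose that $\p_I\p_JF=B(R_I,R_J)$, that the graded Lie algebra $V$ is isomorphic to
the one attached to $(X_n^{(r)},c_m)$, and that \eqref{gram} holds. Then $e^F$ is, up to
rescaling, a tau-function for the DS hierarchy of $(X_n^{(r)},c_m)$.
\item For every pair $(X_n^{(r)},c_m)$, the tau-functions with free resolvents are dense.
\end{enumerate}
\end{Theorem}

Note that the type of the Lie algebra is a hypothesis in Theorem~\ref{thm:graded}(b), whereas
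in Theorem~\ref{thm:main} it is part of the conclusion.

Here is the plan of the paper. Section~\ref{sec:lax} contains the proofs of
Theorems~\ref{thm:lax} and~\ref{thm:graded}(a). In Section~\ref{sec:DS} we identify the
resulting equations with DS hierarchies, and complete the proofs of Theorems~\ref{thm:main}
and~\ref{thm:graded}. Section~\ref{sec:examples} treats the cases $A_1^{(1)}$ and $A_2^{(2)}$,
and shows that our hypotheses are needed.

\section{From the two-point function to a Lax representation}\label{sec:lax}

\subsection{Separation of variables}

Let $\mc A=K((z^{-1}))^n$, and let $\mc A_p$ be the space of $(\C^n)^{\otimes p}$-valued
elements of the domain $K[[z_1^{-1},\dots,z_p^{-1}]][z_1,\dots,z_p]$. It contains the
algebraic tensor power $\mc A^{\otimes p}$ over $K$. For $f\in\mc A$ we write $f(i)$ for
$f(z_i)$ placed in the $i$th factor. In the same way $\nabla(i)$ denotes the vector
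$(\nabla_a(z_i))_a$ in the $i$th factor, and $R=(R^i)\in K^d\otimes\mc A$.

Finitely many $K$-linearly independent elements of $\mc A$ have dual linear forms that are
finite combinations of Laurent coefficients. Such a form can be applied to any factor of
$\mc A_p$. It follows, by clearing denominators, that if $f^1,\dots,f^q\in\mc A$ are
independent over $K(z)$, then the products $f^{\alpha_1}(1)\cdots f^{\alpha_p}(p)$ are
independent over $K(z_1,\dots,z_p)$.

A rational function is called \emph{split} if it lies in $K(z_1)\otimes\dots\otimes K(z_p)$,
that is, if its denominator is a product of polynomials in one variable. If $\varphi(w)$ is
rational, then $\nabla(z)\varphi(w)\in K(w)\otimes_K\mc A$, because $\varphi$ has finitely
many coefficients. The same holds for split functions of several variables.

We fix a non-degenerate presentation \eqref{presentation}, and define $\omega$ and $\Gamma$ by
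\[
\omega(w,z)=\frac{\kappa(w,z)}{(z-w)^2},\qquad
\kappa(w,z)=\eta(w)\bigl(1+(z-w)\Gamma(w)+O((z-w)^2)\bigr).
\]
We abbreviate $\omega_{ij}=\omega(z_i,z_j)$, $\kappa_{ij}=\kappa(z_i,z_j)$, and regard matrices
as bilinear forms. Put $S(i,j)=\nabla(j)R(i)$. The series $T=\nabla(1)\nabla(2)\nabla(3)F$ is
symmetric, and applying $\nabla(3)$ to \eqref{presentation} gives
\begin{equation}\label{eq:T}
T=(\nabla(3)\omega_{12})\bigl(R(1),R(2)\bigr)+\omega_{12}\bigl(S(1,3),R(2)\bigr)
+\omega_{12}\bigl(R(1),S(2,3)\bigr).
\end{equation}

\begin{Lemma}\label{lem:split}
We have $z_{13}^2\,S(1,3)\in K^d\otimes\mc A\otimes\mc A$.
\end{Lemma}

\begin{proof}
Equate the right-hand side of \eqref{eq:T} to the expression obtained from it by exchanging
$2$ and $3$, and multiply by $z_{12}^2z_{13}^2$. One of the six terms is
$z_{13}^2\kappa_{12}(S(1,3),R(2))$. Each of the other five is a finite sum of products in
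which the first or the third factor is separated from the remaining two. A combination of
Laurent coefficients in the second factor therefore sends each of these five terms into
$\mc A\otimes\mc A$.

Write $\kappa_{12}(x,R(2))=\sum_s\phi_s(x)v_s(2)$, where the $v_s\in\mc A$ are independent
over $K$ and the $\phi_s$ are linear forms on $K(z_1)^d$. Applying the forms dual to the
$v_s$, we obtain $z_{13}^2\phi_s(S(1,3))\in\mc A\otimes\mc A$ for all $s$. The $\phi_s$ have
no common kernel, since the $R^i$ are independent and $\det\kappa\ne0$. So they span the dual
of $K(z_1)^d$, and the claim follows.
\end{proof}

\subsection{The Lie bracket}

The bracket will be the residue of $S(1,3)$ on the diagonal.

\begin{Lemma}\label{lem:poles}
There are a linear map $\nu_w\colon K(w)^d\to\Mat_d(K(w))$ and an element
$\Theta(w,z)\in\Mat_d(K(w))\otimes_K\mc A$ such that
\begin{equation}\label{eq:M}
\nabla(z)R(w)=M(w,z)R(w),\qquad M(w,z)=\frac{\nu_w(R(z))}{z-w}+\Theta(w,z).
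\end{equation}
The trilinear form $\eta(\nu(x)y,v)$ is totally skew-symmetric. With $\eta$, $\Gamma$, $\nu$
evaluated at $w$, we have
\begin{gather}
\nabla(z)\eta+M^T\eta+\eta M=0,\label{eq:X}\\
\nabla(z)\Gamma+\p_wM+[\Gamma,M]=\nu\bigl(\eta^{-1}\omega(w,z)R(z)\bigr),\label{eq:Y}\\
\p_w\nu(x)+[\Gamma,\nu(x)]=\nu(\Gamma x),\qquad x\in K^d.\label{eq:horizontal}
\end{gather}
\end{Lemma}

\begin{proof}
\emph{Step 1: rational form of \eqref{eq:T}.}
By Lemma~\ref{lem:split} we can complete $f^1=R^1,\dots,f^d=R^d$ to a family $f^1,\dots,f^q$,
independent over $K(z)$, such that
\begin{gather*}
S(1,3)=\sum_\beta\Bigl(M_\beta(z_1,z_3)R(1)+\sum_{s>d}u_{s\beta}(z_1,z_3)f^s(1)\Bigr)f^\beta(3),\\
\nabla(3)\omega_{12}=\sum_\beta\omega_\beta(z_1,z_2,z_3)f^\beta(3).
\end{gather*}
Here the $M_\beta$ and $\omega_\beta$ are matrices, the $u_{s\beta}$ are vectors, and
$z_{13}^2M_\beta$, $z_{13}^2u_{s\beta}$, $z_{12}^2\omega_\beta$ are split. In this proof
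$i,j\le d$ and $s,s'>d$. Write $T=\sum T_{\alpha\alpha'\beta}f^\alpha(1)f^{\alpha'}(2)f^\beta(3)$.
The rational functions $T_{\alpha\alpha'\beta}$ are invariant under simultaneous permutations
of indices and variables. By \eqref{eq:T},
\begin{gather}
(T_{ij\beta})_{ij}=\omega_\beta+M_\beta(z_1,z_3)^T\omega_{12}+\omega_{12}M_\beta(z_2,z_3),
\label{eq:Tij}\\
(T_{sj\beta})_j=u_{s\beta}(z_1,z_3)^T\omega_{12},\qquad T_{ss'\beta}=0.\label{eq:Tsj}
\end{gather}
Expanding \eqref{eq:Tij} at $z_2=z_1$ we find
\begin{equation}\label{eq:polar}
(T_{ij\beta})_{ij}=\frac{X_\beta}{z_{21}^2}+\frac{X_\beta\Gamma+\eta Y_\beta}{z_{21}}+O(1),
\end{equation}
where
\[
X_\beta=\eta_\beta+M_\beta^T\eta+\eta M_\beta,\qquad
Y_\beta=\Gamma_\beta+\p_{z_1}M_\beta+[\Gamma,M_\beta].
\]
In these formulas $\eta,\Gamma$ are taken at $z_1$ and $M_\beta$ at $(z_1,z_3)$. The split
matrices $\eta_\beta,\Gamma_\beta$ are the coefficients of $f^\beta(3)$ in $\nabla(3)\eta$ and
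$\nabla(3)\Gamma$.

\emph{Step 2: the indices $s>d$.}
Since $T_{sjs'}$ is obtained from $T_{ss'j}=0$ by a permutation, \eqref{eq:Tsj} gives
$u_{ss'}=0$. By symmetry and \eqref{eq:Tsj},
\begin{equation}\label{eq:wild}
T_{ijs}(z_1,z_2,z_3)=\bigl(u_{si}(z_3,z_1)^T\omega(z_3,z_2)\bigr)_j .
\end{equation}
The right-hand side has no pole along $z_1=z_2$, so $X_s=Y_s=0$. If $M_s$ had a pole along
$z_1=z_3$, then $\p_{z_1}M_s$ would have one of higher order, contradicting $Y_s=0$. Hence
$M_s$ is split, and by \eqref{eq:Tij} $T_{ijs}$ has no pole along $z_2=z_3$. The coefficient of
$z_{23}^{-2}$ in \eqref{eq:wild} is $u_{si}(z_3,z_1)^T\eta(z_3)$. Therefore $u_{si}=0$.

\emph{Step 3: the indices $i\le d$.}
For $x\in K^d$ put $M(x)=\sum_{i\le d}x^iM_i$, and define $X(x)$, $Y(x)$ likewise. Write
\[
M(x)=\frac{\mu(x)}{z_{31}^2}+\frac{\nu(x)}{z_{31}}+\text{a split matrix},
\]
with $\mu,\nu$ depending on $z_1$ only. Regard the components of $T$ with all indices at most
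$d$ as a trilinear form in $x_1,x_2,x_3$. By \eqref{eq:Tij}, its polar part at $z_3=z_1$ is
\[
z_{31}^{-2}\,\omega_{12}(\mu(x_3)x_1,x_2)+z_{31}^{-1}\,\omega_{12}(\nu(x_3)x_1,x_2).
\]
Exchanging $2$ and $3$, and comparing with \eqref{eq:polar}, we get
\begin{align}
x_1^TX(x_3)x_2&=\omega_{13}(\mu(x_2)x_1,x_3),\label{eq:first}\\
x_1^T\bigl(X(x_3)\Gamma+\eta Y(x_3)\bigr)x_2&=\omega_{13}(\nu(x_2)x_1,x_3).\label{eq:second}
\end{align}
Let $A(x,y;v)=\eta(\mu(x)y,v)$. The coefficient of $z_{31}^{-2}$ in \eqref{eq:first} is
\[
A(x_3,x_1;x_2)+A(x_3,x_2;x_1)=A(x_2,x_1;x_3).
\]
The left-hand side is symmetric in $x_1,x_2$, so $A$ is symmetric in its first two arguments.
The identity then says that each of the three numbers $A(x_1,x_2;x_3)$, $A(x_2,x_3;x_1)$,
$A(x_3,x_1;x_2)$ is the sum of the other two. So they vanish, and $\mu=0$. This proves
\eqref{eq:M}.

Now \eqref{eq:first} gives $X(x)=0$. Together with $X_s=0$ this is \eqref{eq:X}. Its residue
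shows that $c(x,y,v)=\eta(\nu(x)y,v)$ is skew-symmetric in $y,v$. The coefficient of
$z_{31}^{-2}$ in \eqref{eq:second} reads $c(x_3,x_2,x_1)=c(x_2,x_1,x_3)$. Hence $c$ is totally
skew-symmetric, and \eqref{eq:second} becomes $Y(x_3)=\nu(\eta^{-1}\omega_{13}x_3)$. Together
with $Y_s=0$ this is \eqref{eq:Y}. Its coefficient of $z_{31}^{-1}$ is \eqref{eq:horizontal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
Put $[x,y]=\nu(x)y$. This bracket is skew-symmetric and leaves $\eta$ invariant. Multiplying
the first equation of \eqref{eq:M} by $z-w$ and setting $z=w$, we get $[R_a,R_b]=0$. Expanding
it for $|z|>|w|$ and taking the coefficient of $z^{-k-1}$, we get the remaining statements
of~(a). In particular,
\begin{equation}\label{eq:growth}
M_{a,k}=z^k\ad R_a+O(z^{c_0}),\qquad z\to\infty,
\end{equation}
with $c_0$ independent of $k$. Since the $R^i$ are independent, the equations $\p_IR=M_IR$
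determine $M_I$. By \eqref{eq:growth} they determine $\ad R_a$, and hence the bracket. This
proves uniqueness.

The derivations $\p_I$ commute, so by independence of the $R^i$ the operators $\p_I-M_I$
commute. In terms of generating series,
\[
\p_IM(w,z)-\nabla(z)M_I(w)+[M(w,z),M_I(w)]=0 .
\]
Multiply by $z-w$ and set $z=w$. The middle term is split and drops out, leaving
$\p_I(\nu(R_a))=[M_I,\nu(R_a)]$. As $\p_IR_a=M_IR_a$, the identity
\begin{equation}\label{eq:derivation}
(\p_I\nu)(x)=[M_I,\nu(x)]-\nu(M_Ix)
\end{equation}
holds for $x=R_1,\dots,R_n$. It is linear in $x$ with rational coefficients, so by independence
it holds for all $x$. With \eqref{eq:X} this proves~(b).

The order of $\p_I\nu$ at $z=\infty$ is bounded independently of $I$. Substituting
\eqref{eq:growth} in \eqref{eq:derivation} and letting $k\to\infty$, we obtain
$[\nu(R_a),\nu(x)]=\nu([R_a,x])$. Using independence once more, we get the Jacobi identity.

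Finally, $\p_z+\Gamma$ preserves $\eta$ because $\kappa(z,w)=\kappa(w,z)^T$, and it preserves
the bracket by \eqref{eq:horizontal}. Let $\psi_{a,k}(w)$ be the coefficient of $z^{-k-1}$ in
$\eta(w)^{-1}\omega(w,z)R_a(z)$. The first formula of (c) is then \eqref{eq:Y}. The second is
\eqref{presentation} divided by $(z-w)^2$ and expanded for $|z|>|w|$.
\end{proof}

\subsection{The case of a twisted loop space}

Let $V$ and $R_a$ be as in Theorem~\ref{thm:graded}. Write
$R_a=\sum_{j=0}^{N-1}\lambda^j\rho_{a,j}(z)$, where $\rho_{a,j}$ takes values in $V_j$, and put
\begin{equation}\label{eq:kappaN}
\kappa(z,w)(\rho,\rho')=N(\rho_0|\rho'_0)+\sum_{j=1}^{N-1}\bigl(jz+(N-j)w\bigr)(\rho_j|\rho'_{N-j}).
\end{equation}
Summing $\sum_{p\ge0}(j+Np)(w/z)^p=z(jz+(N-j)w)/(z-w)^2$, we find
\begin{equation}\label{eq:generating}
\frac{\kappa(z,w)\bigl(\rho_a(z),\rho_b(w)\bigr)}{(z-w)^2}
=\sum_{k,l\in\Z}B(z^kR_a,z^lR_b)\,z^{-k-1}w^{-l-1},\qquad |z|>|w|.
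\end{equation}
Let $\langle X,Y\rangle=B(X,Y)-B(Y,X)$. This is the constant term of
$(\lambda\p_\lambda X|Y)$, so $\langle z^kR_a,z^lR_b\rangle$ does not depend on $\bt$. The
terms of \eqref{eq:generating} with $k<0$ vanish, as $R_a$ has degree at most $N$. Hence the
terms with $l<0$ do not depend on $\bt$.

We will also use the following consequence of \eqref{lax}, obtained by projecting
$[R_I,R_J]=0$:
\begin{equation}\label{eq:ZS}
\p_I(R_J)_\pm-\p_J(R_I)_\pm=\pm[(R_I)_\pm,(R_J)_\pm].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graded}(a)]
Suppose that $F$ exists. By \eqref{eq:generating}, the series $\kappa(\rho_a,\rho_b)$ differs
from $(z-w)^2\nabla_a(z)\nabla_b(w)F$ by a kernel independent of $\bt$. By freeness, the
coordinates of $\rho$ are independent over $\C(z)$ at $\bt=0$, and hence over $K(z)$. So we
have a non-degenerate presentation, with
\[
\mf l=\bigoplus_{j=0}^{N-1}\lambda^jV_j\otimes K(z)\subset V\otimes K(\lambda),\qquad
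\eta=N(\cdot|\cdot),\qquad \Gamma|_{\lambda^jV_j}=\frac{j}{Nz}.
\]
Thus $\p_z+\Gamma$ is the ordinary derivative $d/dz$ in $V\otimes K(\lambda)$. Extend the
bracket of $\mf l$ to $V\otimes K(\lambda)$ by $K(\lambda)$-linearity. Since $d/d\lambda$ is a
derivation, the structure constants in a basis of $V$ belong to $K$. The bracket is graded,
because it preserves $\mf l$.

The kernel \eqref{eq:kappaN} is of degree one in each variable. Therefore
\[
\eta(w)^{-1}\omega(w,z)=(z-w)^{-2}+(z-w)^{-1}\Gamma(w).
\]
By \eqref{eq:horizontal} and $\nabla(z)\Gamma=0$, equation \eqref{eq:Y} reduces to
$\p_w\Theta+[\Gamma,\Theta]=0$. So $\Theta_I$ is a graded element of $\End V\otimes K$, and by
\eqref{eq:X} it is skew-symmetric. Put $D_I=\p_I-\Theta_I$. Then $D_I$ preserves the bracket,
and $D_IR_b=[(R_I)_+,R_b]$. Hence \eqref{eq:ZS} holds with $D_I$ in place of $\p_I$. Since the
operators $D_I-\ad(R_I)_+$ commute, it follows that the $D_I$ commute.

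Next we check regularity at $\bt=0$. The matrix $M_I$ is polynomial in $z$, and
$M_I\rho=\p_I\rho$ has coefficients in $\mc O$. The series $z^k\rho^i$ are linearly independent
at $\bt=0$, so the coefficients of any finite number of them have a maximal minor that is
invertible in $\mc O$. Thus $M_I$ has coefficients in $\mc O$. For $1\le j\le N$, its
coefficient of $\lambda^j$ is $\ad R_{I,j}$. By freeness, the vectors $R_{I,j}$, with $I$
arbitrary, generate $V_j\otimes\mc O$. Hence the structure constants, and then also the
$\Theta_I$, have entries in $\mc O$.

Let $\gamma$ be the solution of $\p_I\gamma=\Theta_I\gamma$, $\gamma(0)=1$. It is graded and
orthogonal, it transforms the bracket at $\bt=0$ into the bracket at $\bt$, and the series
$\gamma^{-1}R_a$ satisfy \eqref{lax}. Uniqueness follows from that in Theorem~\ref{thm:lax}.

Conversely, $B$ is not changed by $\gamma$, so we may assume \eqref{lax}. The form
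$\langle\cdot,\cdot\rangle$ is a $2$-cocycle, and $B(X,Y)=\langle X_+,Y\rangle$. With
$X=(R_I)_+$, $Y=(R_J)_+$, equation \eqref{eq:ZS} gives
\[
\p_IB(R_J,R_L)-\p_JB(R_I,R_L)
=\langle[X,Y],R_L\rangle+\langle Y,[X,R_L]\rangle-\langle X,[Y,R_L]\rangle=0 .
\]
As $B(R_J,R_L)-B(R_L,R_J)$ is constant, $\p_IB(R_J,R_L)$ is totally symmetric. So $F$ exists.
\end{proof}

\begin{Remark}
Formulas expressing correlators through a given Lax operator or differential system have been
much studied \cite{BEM,BE,BDY16,BDY21,DVY}. In these works the Lie algebra is part of the
data. Tau-structures serve as axioms for classification in \cite{DZ}, and it is proved in
\cite{VY} that a non-degenerate tau-structure forces given evolutionary flows to commute.
Theorem~\ref{thm:lax} starts from $F$ alone. It is analogous to Kronecker's theorem on Hankel
matrices of finite rank, and \eqref{matrixG} is a second-order displacement of the Hessian in
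the sense of \cite{KKM}. Step~3 above resembles the construction of the Lie bracket on the
weight-one part of a vertex algebra.
\end{Remark}

\section{Identification with the Drinfeld--Sokolov hierarchies}\label{sec:DS}

\subsection{Normal form of the resolvents}

In this subsection $\tg$ is attached to an arbitrary pair $(X_n^{(r)},c_m)$, and $\tg_-$ is its
part of negative degree in $\lambda$. The proof of the next lemma uses Kostant's argument on
cyclic elements \cite{Kos}. Its second part is a form of the discreteness of the affine
Springer fiber of such an element (cf.~\cite{KL}).

\begin{Lemma}\label{lem:normal}
Let $R_1,\dots,R_n\in\tg$ be commuting elements of degree at most $N$ in $\lambda$, with
$\det(R_a|R_b)\ne0$ and
\begin{equation}\label{eq:theta}
(z\p_zR_a|R_b)=\theta_a(R_a|R_b),\qquad 0<\theta_1\le\dots\le\theta_n=1-\theta_1 .
\end{equation}
Then $\theta_1\ge1/(rh)$. If equality holds, then $rh\theta_a=m_a$ and, after a graded inner
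automorphism of $\g$, we have $R_a=e^{\ad y}\Lambda'_a$. Here $y\in\tg_-$, and
$\Lambda'_a\in\mc H$ is homogeneous of principal degree $m_a$.
\end{Lemma}

\begin{proof}
Let $H$ be the span of the $R_a$ over $\C((\lambda^{-1}))$. The nilpotent parts of the $R_a$
are orthogonal to the $R_b$ and to their semisimple parts. So the semisimple parts have the
same Gram matrix, and they span a toral subalgebra of dimension $n$. This is a Cartan
subalgebra, hence the nilpotent parts vanish and $H$ is a Cartan subalgebra.

Put $X=z^{-1}R_n$ and $\chi_p(X)=\tr(\ad X)^p$. By \eqref{eq:theta}, the orthogonal projection
of $z\p_zX$ on $H$ is $-\theta_1X$. The linear form $Y\mapsto\tr((\ad X)^{p-1}\ad Y)$ vanishes
on $H^\perp$. Hence $z\p_z\chi_p(X)=-p\theta_1\chi_p(X)$, that is,
\begin{equation}\label{eq:chi}
\chi_p(X)=\mathrm{const}_p\cdot z^{-p\theta_1},\qquad p\ge1,
\end{equation}
and these constants are not all zero. Now $X$ has degree at most $0$ in $\lambda$, and by
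\eqref{eq:chi} its constant term is a nilpotent element of $\mf a$. After conjugating by the
adjoint group of $\mf a$, we may assume that this term lies in $\mf n$. Then
\[
X=X'+\text{terms of lower principal degree},\qquad X'=\sum b_if_i .
\]
The trace of a product of operators $\ad Y_i$, with $Y_i$ homogeneous of total principal degree
$q$, is a multiple of $z^{q/(rh)}$. So $\chi_p(X')$ is a multiple of $z^{-p/(rh)}$, and
$\chi_p(X)-\chi_p(X')$ has lower order. Comparison with \eqref{eq:chi} gives
$\theta_1\ge1/(rh)$.

Suppose that equality holds. Then $\chi_p(X')\ne0$ for some $p$. The maximal torus of $\mf a$
acts on $f_0,\dots,f_\ell$ by characters $s_i$ subject to the single relation
$\prod s_i^{a_i}=1$. Hence $\chi_p(X')$ is a multiple of a positive power of $\prod b_i^{a_i}$,
and all $b_i\neq0$. The same argument applies to the semisimple element
$\Lambda_{-1}=z^{-1}\Lambda_{m_n}$. After conjugating by the torus we may therefore assume that
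$X'$ is a non-zero multiple of $\Lambda_{-1}$. For the same reason $\Lambda_{-1}$ is conjugate
to a multiple of the image of $\Lambda$ under the Chevalley involution. So it is regular, its
centralizer is $\mc H$, and $\ad\Lambda_{-1}$ is invertible on $\im\ad\Lambda=\mc H^\perp$.

Removing the components in $\mc H^\perp$ degree by degree, we find $y'$ of negative principal
degree with $e^{-\ad y'}X\in\mc H$. This element has leading term $X'$, so its centralizer is
$\mc H$. Hence $\Lambda'_a=e^{-\ad y'}R_a\in\mc H$. Since they commute, the $\Lambda'_a$ also
satisfy \eqref{eq:theta}. The projection of $rh\,z\p_z$ on $\mc H$ is the principal degree
\cite[Section~2.2]{DVY}. So $\Lambda'_a$ is homogeneous of degree $rh\theta_a\in(0,rh)$. As the
$\Lambda'_a$ are independent, these degrees are the $m_a$. Finally, write
$e^{\ad y'}=e^{\ad y''}e^{\ad y}$ with $y''\in\mf n$, $y\in\tg_-$, and absorb $e^{\ad y''}$ in
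the automorphism.
\end{proof}

\begin{Lemma}\label{lem:DS}
For $y\in\tg_-$, the solution of \eqref{lax} with $R_a|_{\bt=0}=e^{\ad y}\Lambda_{m_a}$ consists
of the basic resolvents of a solution to the DS hierarchy. Up to gauge transformations, every
solution to the DS hierarchy is obtained in this way.
\end{Lemma}

\begin{proof}
By \eqref{eq:ZS}, the system $\p_IY=-\ad(R_I)_-\circ Y$, $Y(0)=e^{\ad y}$, has a solution
$Y=e^{\ad y(\bt)}$, where $y(\bt)$ takes values in $\tg_-$. By \eqref{lax}, $Y^{-1}R_a$ is
constant, so $R_a=Y\Lambda_{m_a}$. In particular, $(R_1)_+=\Lambda+q$ with
$q=[y_{-1},e_m]\in\mf b$, where $y_{-1}$ is the term of degree $-1$ in $\lambda$.

Put $x=-t_{1,0}$ and $\mc L=\p_x+(R_1)_+$. Then \eqref{eq:ZS} gives
$\p_I\mc L=[(R_I)_+,\mc L]$, and the equation for $Y$ gives $Y^{-1}\mc L=\p_x+\Lambda$. Two
transformations of negative principal degree that bring $\mc L-\p_x$ into $\mc H$ differ by the
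exponential of an element of $\mc H$ \cite{DS}. Hence the $R_a$ are the basic resolvents of
$\mc L$. For the last statement, factor $e^{-\ad U}$ at $\bt=0$ as $e^{\ad y''}e^{\ad y}$ with
$y''\in\mf n$, $y\in\tg_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}(b),(c)]
(b) By part (a) we may assume that the $R_a$ satisfy \eqref{lax} in $\tg$. The form of $V$ is
$c$ times the normalized form, for some $c\ne0$. By \eqref{gram}, Lemma~\ref{lem:normal}
applies at $\bt=0$, with $\theta_a=m_a/(rh)$. Write
$\Lambda'_a=\sum_b\gamma_{ba}\Lambda_{m_b}$, and define $R'_b$ and $\bt'$ by
\[
R_a=\sum_b\gamma_{ba}R'_b,\qquad t'_{b,k}=\sum_a\gamma_{ba}t_{a,k}.
\]
Then $R'_b|_{\bt=0}=e^{\ad y}\Lambda_{m_b}$, and the $R'_b$ satisfy \eqref{lax} in the times
$\bt'$. By Lemma~\ref{lem:DS} and \eqref{twopoint}, $F=c\log\tau(\bt')$.

(c) Give $\tg_-$ the $\lambda^{-1}$-adic topology. Each Taylor coefficient of $\log\tau$ of
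order at least two depends on finitely many coefficients of $y$. So it is enough to prove that
the series $e^{\ad y}\Lambda_{m_a}$ are free for a dense set of $y$.

Let $\Xi_p(y)$ be the space of $\xi\in\g[\lambda]$ of degree at most $p$ that are orthogonal to
all these series. It is cut out by finitely many coefficient equations. Hence
$\Xi_p(y')\subset\Xi_p(y)$ for $y'$ close to $y$. Let $0\ne\xi\in\Xi_p(y)$, and
$\xi'=e^{-\ad y}\xi$. Since $\xi'$ is orthogonal to $\mc H$, it does not commute with $\Lambda$.
As $\tg$ spans $\g((\lambda^{-1}))$ over $\C((\lambda^{-1}))$, there is $v\in\tg$ with
$(\xi'|[v,\Lambda])\ne0$. Define $y'$ by $e^{\ad y'}=e^{\ad y}e^{z^{-k}\ad v}$. Then
\[
(\xi|e^{\ad y'}\Lambda)=z^{-k}(\xi'|[v,\Lambda])+O(z^{-2k+\mathrm{const}})\ne0
\]
for large $k$. Thus $\dim\Xi_p$ can be lowered by an arbitrarily small change of $y$. So the
set $\{y\mid\Xi_p(y)=0\}$ is open and dense for every $p$, and we conclude by Baire's theorem.
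\end{proof}

\subsection{Simplicity of the Lie algebra}

We now take $N=1$, so that $z=\lambda$. The next lemma is where the inequality $m_1<m_2$ is
used.

\begin{Lemma}\label{lem:simple}
Let $V$ be a finite-dimensional complex Lie algebra with a non-degenerate symmetric invariant
form. Let $R_1,\dots,R_n\in V((z^{-1}))$ be commuting elements with $\det(R_a|R_b)\ne0$ that
satisfy \eqref{eq:theta}, with $\theta_1<\theta_a$ for $a>1$. If the centralizer of $R_1$ has
dimension $n$ over $\C((z^{-1}))$, then $V$ is simple of rank $n$.
\end{Lemma}

\begin{proof}
The centralizer of $R_1$ is the span $H$ of the $R_a$. We have $V((z^{-1}))=H\oplus H^\perp$,
and $\ad R_1$ is invertible on $H^\perp$. By \eqref{eq:theta} there is $Y$ with
$z\p_zR_1=\theta_1R_1+[R_1,Y]$. The derivation $\mc D=z\p_z+\ad Y$ satisfies
$\mc DR_1=\theta_1R_1$, so it preserves $H$. As the $R_a$ commute, \eqref{eq:theta} gives
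$\mc DR_a=\theta_aR_a$. Thus $H$ is a direct sum of differential modules of rank one, with
exponents $\theta_a\in(0,1)$.

A central element of $V$ would lie in $H$ and be killed by $\mc D$. So the center is zero, and
its orthogonal complement $[V,V]$ is $V$.

For a subquotient $W$ of the adjoint module, let $W^0$ be the kernel of $R_1$ in
$W((z^{-1}))$. The functor $W\mapsto W^0$ is exact, because $\ad R_1$ is zero on $H$ and
invertible on $H^\perp$. Let $e(W)$ be the dimension over $\C$ of the space of $v\in W^0$ with
$\mc Dv=\theta_1v$. It depends only on the isomorphism class of $W$. Since $H$ is a semisimple
differential module, $e$ is additive on exact sequences. Moreover $e(V)=1$.

Let $\mf s$ be a simple quotient algebra of $V$. Then $\mf s^0$ is the image of $H$, so it is
abelian. Hence the image of $R_1$ in $\mf s((z^{-1}))$ is non-zero, and $e(\mf s)\ge1$. It
follows that at most one composition factor of the adjoint module is isomorphic to a simple
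quotient algebra of $V$.

Let $\mf r$ be the radical of $V$. Since $V=[V,V]$, the quotient $V/\mf r$ is non-zero, and by
the above it is simple. The ideal $\mf r^\perp$ is isomorphic as a module to
$(V/\mf r)^*\cong V/\mf r$. So it is irreducible and is not contained in $\mf r$. Therefore
$V=\mf r\oplus\mf r^\perp$ is a direct sum of ideals. Then $\mf r$ is both solvable and
perfect, so $\mf r=0$.

The rank of $V$ is at most $\dim H=n$. The semisimple parts of the $R_a$ span a toral
subalgebra of dimension $n$, as in Lemma~\ref{lem:normal}. So the rank is $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\rk F$. By (G1) the symmetric matrix \eqref{matrixG} has rank $d$ also at $\bt=0$. So it
has a principal $d\times d$ submatrix $G_0$ that is invertible over $\mc O$. Let $G_1$ consist
of the corresponding $d$ rows. Then the whole matrix equals $G_1^TG_0^{-1}G_1$. Write
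$G_0^{-1}=Q^TQ$ with $Q\in GL_d(\mc O)$. The rows of $QG_1$ give series $R_a$ of degree at most
one, with values in $V=\C^d$, such that
\[
G_{ab}(z,w)=(R_a(z)|R_b(w)).
\]
They are free by (G1). Setting $w=z$ in this identity and in its $z$-derivative, we obtain
\eqref{gram} with $N=r=1$. By \eqref{eq:generating} we have $\p_I\p_JF=B(R_I,R_J)$. Hence
Theorem~\ref{thm:graded}(a) makes $V$ a Lie algebra, and we may assume that \eqref{lax} holds.

In terms of generating series, \eqref{lax} reads
\[
\nabla_c(z_3)R_a(z_1)=\frac{[R_c(z_3),R_a(z_1)]}{z_{31}}-[R_{c,1},R_a(z_1)],
\]
where $R_{c,1}$ is the coefficient of $z$ in $R_c$. Applying $\nabla_c(z_3)$ to
$G_{ab}(z_1,z_2)$ and using the invariance of the form, we get
\begin{equation}\label{threepoint}
C_{abc}(z_1,z_2,z_3)=-\bigl([R_a(z_1),R_b(z_2)]\,\big|\,R_c(z_3)\bigr).
\end{equation}
At $\bt=0$ the coefficients of the $R_b$ span $V$. So the rank in (G2) is the rank of
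$\ad R_1$, which is always at most $d-n$. By (G2) and Lemma~\ref{lem:simple}, with
$\theta_a=m_a/h$, the algebra $\g=V$ is simple of rank $n$.

Let $h_\g$ be its Coxeter number. Lemma~\ref{lem:normal} gives $1/h\ge1/h_\g$, whence
\[
d=n(h_\g+1)\ge n(h+1).
\]
In the case of equality the same lemma shows that the $m_a$ are the exponents of $\g$, and
Theorem~\ref{thm:graded}(b) applies.

Conversely, we saw in Section~\ref{sec:intro} that $\rk\log\tau\le\dim\g$. If the resolvents
are free, then (G1) holds with $d=\dim\g$. Condition (G2) holds by \eqref{threepoint}, since
$R_1$ is conjugate to $\Lambda$. Density follows from Theorem~\ref{thm:graded}(c).
\end{proof}

\begin{Remark}
Formula \eqref{threepoint} computes the structure constants of $\g$ from finitely many second
and third derivatives of $F$ at the origin. In particular it distinguishes $B_n$ from $C_n$,
which have the same exponents. When $\rk F>n(h+1)$, the equations \eqref{lax} are attached to a
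non-principal Cartan subalgebra of $\g((z^{-1}))$, as are the generalized DS hierarchies of
\cite{dGHM}.
\end{Remark}

\section{Examples}\label{sec:examples}

\subsection{The Korteweg--de Vries hierarchy}

Let $n=1$, $h=2$, and write $t_k=t_{1,k}$, $\Omega_{kl}=\p_{t_k}\p_{t_l}F$. The upper left
corner of the matrix \eqref{matrixG} is
\[
\begin{pmatrix}
0&1&\Omega_{00}&\Omega_{01}\\
1&-2\Omega_{00}&-\Omega_{01}&\Omega_{11}-2\Omega_{02}\\
\Omega_{00}&-\Omega_{01}&2\Omega_{02}-2\Omega_{11}&\Omega_{03}-\Omega_{12}\\
\Omega_{01}&\Omega_{11}-2\Omega_{02}&\Omega_{03}-\Omega_{12}&2\Omega_{13}-2\Omega_{22}
\end{pmatrix}.
\]

\begin{Corollary}
Suppose that $\rk F=3$ and that {\rm(G1)} holds. Then either $F$ is a polynomial of degree at
most two, or $e^F$ is, up to rescaling, a tau-function for the KdV hierarchy.
\end{Corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} makes $V=\C^3$ a Lie algebra without using (G2). Its
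bracket is a multiple of the vector product. If it is zero, then the $R_a$, and hence the
$\Omega_{kl}$, are constant. Otherwise $V\cong\mf{sl}_2$, and (G2) holds.
\end{proof}

\begin{Remark}
For hyperelliptic sigma-functions, a symmetric matrix of this shape was shown to have rank
three by Baker in genus two \cite{Baker}, and by Buchstaber, Enolskii and Leykin in any genus
\cite{BEL}. The corollary goes in the opposite direction, from the rank to the hierarchy. Note
that the equations $\rk F\le3$ are invariant under $F(\bt)\mapsto\epsilon^2F(\bt/\epsilon)$.
The dispersion parameter therefore appears as a constant of integration.
\end{Remark}

\subsection{The Sawada--Kotera and Kaup--Kupershmidt hierarchies}

For $A_2^{(2)}$ we have $r=2$, $h=3$ and $(m_1,m_2)=(1,5)$. By \cite[Section~3]{DVY}, the
vertex $c_1$ gives the Kaup--Kupershmidt hierarchy, with $N=2$ and graded dimensions $(3,5)$.
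The vertex $c_0$ gives the Sawada--Kotera hierarchy, with $N=4$ and graded dimensions
$(3,2,1,2)$.

Let $V$ have one of these two lists of dimensions, and suppose that free series $R_a$ satisfy
\eqref{gram} and $\p_I\p_JF=B(R_I,R_J)$. Assume that the Killing form of the resulting bracket
is non-degenerate. Then $V\cong\mf{sl}_3$, the only semisimple Lie algebra of dimension $8$.
The gradation comes from an outer automorphism, since the fixed subalgebra of an inner one of
finite order has dimension $2$, $4$ or $8$. By \cite[Theorem~8.6]{Kac} there is only one class
of outer automorphisms of order $2$, and only one of order $4$. Hence
Theorem~\ref{thm:graded}(b) applies, and $e^F$ is, up to rescaling, a tau-function for the
corresponding hierarchy.

\subsection{Degenerate series}

In the following examples $n=1$.

\begin{Example}
The quadratic part of a generic $\log\tau$ has rank $3$ and satisfies (G1), but not (G2). The
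series $F=t_0^2/2+t_0^3/6$ has
\[
G=z+w+(1+t_0)\frac{(z-w)^2}{zw},\qquad C=\frac{z_{12}z_{23}z_{31}}{z_1z_2z_3}.
\]
It has rank $3$ and satisfies (G2), but not (G1). In neither case is $e^F$ a rescaled
tau-function for the KdV hierarchy. In the first case $\Omega_{00}$ would be a constant
solution, whose resolvent is not free. In the second, $\Omega_{00}=1+t_0$ would be a stationary
solution of the KdV equation.
\end{Example}

\begin{Example}
Let $\rho(z)=(1-v/z)^{-1/2}$, and let $v(\bt)$ solve the dispersionless KdV hierarchy
$\nabla(z)v=\rho(z)\p_{t_0}v/(z-v)$. Put $G=(z+w-2v)\rho(z)\rho(w)$. Then
\[
\frac{\p_vG}{(z-w)^2}=\frac{\rho(z)\rho(w)}{2(z-v)(w-v)},
\]
so $G$ is of the form \eqref{defG}. It has rank $2$, and a non-degenerate presentation with
$d=1$, $\eta=2(z-v)$ and $\Gamma=1/(2(z-v))$. Theorem~\ref{thm:lax} applies. The Lie algebra is
abelian, and part (c) says that the flows are isomonodromic deformations of $\p_z+\Gamma$.
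\end{Example}

\begin{Example}
For arbitrary constants $c_{p,s}$ let
\[
F=\sum_{p\ge2}\frac1{p!}\sum_{k_1,\dots,k_p\ge0}c_{p,k_1+\dots+k_p}\,t_{k_1}\cdots t_{k_p},
\qquad \varphi(z)=\nabla(z)\p_{t_0}F .
\]
Then $(z-w)^2\nabla(z)\nabla(w)F=(z-w)(\varphi(w)-\varphi(z))$ has a presentation with
$R=(1,\varphi)$ and $\eta=0$. If $1$, $\sum_sc_{2,s}z^{-s-1}$ and $\sum_sc_{3,s}z^{-s-1}$ are
independent over $\C(z)$, then $\p_{t_0}\varphi$ is not in the $K(z)$-span of $1$ and
$\varphi$. So non-degeneracy cannot be omitted from Theorem~\ref{thm:lax}.
\end{Example}

\end{document}
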